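\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of the strong comparison principle]{Failure of the strong comparison principle for the $q$-Laplacian and the double-phase operator with a positive source}
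\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether two ordered solutions of $-\Delta_p^a u-\Delta_q u=f$ that touch at an interior point must coincide. The $q$-Laplacian ($a\equiv0$) is included. The answer is negative, even for positive sources. For $1<q<3/2$ and $N\ge3$ we give a counterexample in which $f$ lies between two positive constants. For every $q\ne2$ and $N\ge2$ we give one in which $f$ is positive off a hyperplane, and smooth if $a$ is. Conversely, for $q\ge2$ the principle holds for every measurable $f$ lying between two positive constants. The proofs use energy decay, an obstacle problem, and a weighted Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\ge2$, be a domain, let $1<q<p$, and let $a:\R^N\to[0,+\infty)$ be bounded and Lipschitz continuous. We consider the equation
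\begin{equation}\label{P}\tag{P}
-\Delta_p^a u-\Delta_q u=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Delta_p^a u=\Div(a(x)|\nabla u|^{p-2}\nabla u)$ and $\Delta_q u=\Div(|\nabla u|^{q-2}\nabla u)$. The choices $a\equiv0$ and $a\equiv1$ give the $q$-Laplacian and the $(p,q)$-Laplacian. We say that the \emph{strong comparison principle} holds for \eqref{P} if any two solutions $u,v\in C^1(\Omega)$ with $u\le v$ satisfy
\[
\text{either}\quad u<v\ \text{ in }\Omega\qquad\text{or}\qquad u\equiv v\ \text{ in }\Omega .
\]

Double-phase energies go back to Zhikov \cite{Z}; see \cite{CM,BCM} for their regularity theory. Following the work of Bobkov and Tanaka \cite{BT} on the $(p,q)$-Laplacian, Gambera and Guarnotta \cite{GG} studied the pairs $(\alpha,\beta)$ for which the Dirichlet problem with right-hand side $\alpha au^{p-1}+\beta u^{q-1}$ has a positive solution. They construct solutions below super-solutions, and separate them from zero by a strong maximum principle \cite[Proposition 2.3]{GG}. Since the operator is nonlinear, that principle does not separate two non-constant solutions from each other. The obstruction lies at the critical points, where the $q$-phase dominates, so it is already present for $\Delta_q$.

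For $\Delta_q$ the question has a long history. Contact at a point where the gradient does not vanish forces local coincidence \cite{T,PS}. For $f\equiv0$ the principle holds in the plane \cite{Ma} and is open for $N\ge3$. Solutions that vanish on $\partial\Omega$ and have non-negative bounded sources are treated in \cite{GV,CT}, by arguments that start from the boundary. The main local result is due to Damascelli and Sciunzi \cite{DS2}: the principle holds if $q>\frac{2N+2}{N+2}$ and the source is a positive, locally Lipschitz function of the solution. Extensions can be found in \cite{S,MMS,V}, and Le \cite{Le} has recently lowered the threshold. This approach differentiates the source. In the opposite direction, the counterexample of Cuesta and Tak\'a\v{c} \cite{CT} requires $q>2$ and a large absorption term. We have found no counterexample in the literature for the equation $-\Delta_qu=f(x)$ itself.

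Our results are as follows. Suppose first that $a$ depends only on $(x_1,x_2)$; this is no restriction if $N=2$ or if $a$ is constant. Then the strong comparison principle \emph{fails}:
\begin{itemize}
\item for $1<q<\frac32$ and $N\ge3$, with a source $f\in L^\infty$ such that $\essinf f>0$ (Theorem \ref{uniform});
\item for every $q\ne2$ and $N\ge2$, with a bounded source that is positive off a hyperplane, and is of class $C^\infty$ if $a$ is. Here the two solutions agree on half of a ball (Theorem \ref{smooth}).
\end{itemize}
On the other hand, for arbitrary $a$ the principle \emph{holds}:
\begin{itemize}
\item for $q\ge2$ and every $f\in L^\infty_{\rm loc}(\Omega)$ that is locally bounded below by positive constants. No continuity of $f$ is needed (Theorem \ref{valid}).
\end{itemize}
When $q=2$, the difference of two $C^1$ solutions solves a locally uniformly elliptic linear equation. Hence, for the $q$-Laplacian and the $(p,q)$-Laplacian, the principle holds for all non-negative smooth sources if and only if $q=2$. The cases that we leave open are listed in Remark \ref{open}.

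Both counterexamples rest on one idea. The difference $w=v-u$ is a potential in a medium of conductivity $\rho=(|\nabla u|+|\nabla v|)^{q-2}$. We design $u$, and hence $f$, so that the medium contains highly conducting channels leading to a part of the boundary where $w=0$. These channels drain the current before it reaches the contact set. In Theorem \ref{uniform} the channels are thin strips on which $\nabla u=0$. Near such a strip $|\nabla u|^{q-2}$ grows like the distance to the power $-\frac{2-q}{q-1}$, which is not integrable when $q<\frac32$. We place many tiny strips at each dyadic distance from an axis. That tiny conductors can screen efficiently is the effect studied by Rauch and Taylor \cite{RT} and by Cioranescu and Murat \cite{CiM}. The source is kept bounded by means of the Lewy--Stampacchia inequality \cite{LS}. Theorem \ref{valid} follows \cite{DS1,DS2} in using a Sobolev inequality weighted by $|\nabla u|^{q-2}$, but we obtain this inequality without differentiating the equation.

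\section{Preliminaries}

Equations and differential inequalities are understood in the weak sense. We write $B_r(x)$ for a ball, $B_r:=B_r(0)$, $t_+:=\max\{t,0\}$, and $q':=\frac q{q-1}$.

Large gradients will play no role, so we truncate the operator. Fix $T>0$ and a non-decreasing $g\in C^1(0,+\infty)$ that equals $t^{p-q}$ on $(0,T]$ and is constant on $[2T,+\infty)$. Set
\begin{equation}\label{field}
\A(x,\xi):=\big(1+a(x)g(|\xi|)\big)|\xi|^{q-2}\xi,\qquad \LL u:=-\Div\A(x,\nabla u).
\end{equation}
Thus $\LL u=-\Delta_p^au-\Delta_qu$ whenever $|\nabla u|\le T$. We take $T=1$, except in Theorem \ref{valid}. For $\xi\neq0$ the matrix $D_\xi\A$ is symmetric, and there are constants $0<\lambda\le1\le\Lambda$ and $\omega\ge0$ such that
\begin{equation}\label{structure}
\lambda|\xi|^{q-2}I\le D_\xi\A(x,\xi)\le\Lambda|\xi|^{q-2}I,\qquad
|\A(x,\xi)-\A(x',\xi)|\le\omega|x-x'||\xi|^{q-1}.
\end{equation}
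A constant is called \emph{structural} if it depends only on $q,\lambda,\Lambda$.

Given two functions $u,v$, we always write
\[
w:=v-u,\qquad \rho:=(|\nabla u|+|\nabla v|)^{q-2},\qquad J:=\A(x,\nabla v)-\A(x,\nabla u).
\]
By \eqref{structure}, there are structural $c,C>0$ such that
\begin{equation}\label{mono}
J\cdot\nabla w\ge c\rho|\nabla w|^2,\qquad |J|\le C\rho|\nabla w|,
\end{equation}
where the right-hand sides are zero if $\nabla w=0$. Solvability of Dirichlet and obstacle problems and the weak comparison principle follow from the strict monotonicity of $\A$. So does the fact that the minimum of two solutions of $\LL u\ge m$ is again such a solution; see \cite[Chapter 3]{HKM}.

Let $\M(X):=\Lambda\tr X_+-\lambda\tr X_-$ be Pucci's maximal operator, which is subadditive. If $\phi\in C^2$ and $\nabla\phi\ne0$, then
\begin{equation}\label{pointwise}
\begin{aligned}
\LL\phi&\ge-|\nabla\phi|^{q-2}\M(D^2\phi)-\omega|\nabla\phi|^{q-1},\\
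|\LL\phi|&\le N\Lambda|\nabla\phi|^{q-2}|D^2\phi|+\omega|\nabla\phi|^{q-1}.
\end{aligned}
\end{equation}

We shall use the following scaling. If $\LL u=f$ and $r,\mu>0$, then
\begin{equation}\label{scaling}
\tilde u(x):=\frac{u(x_0+rx)}{r\mu}\quad\text{solves}\quad-\Div\tilde\A(x,\nabla\tilde u)=r\mu^{1-q}f(x_0+rx),
\end{equation}
where $\tilde\A(x,\xi):=\mu^{1-q}\A(x_0+rx,\mu\xi)$. This field has the form \eqref{field} and satisfies \eqref{structure} with constants $\lambda,\Lambda,r\omega$. We keep the symbol $\LL$ for the rescaled operators.

\begin{prop}\label{regularity}
There is $\tau\in(0,1)$, depending only on $N,q,\lambda,\Lambda$ and an upper bound for $\omega$, with the following properties. Let $u\in W^{1,q}(B_R)\cap L^\infty(B_R)$ solve $\LL u=f\in L^\infty(B_R)$.
\begin{itemize}
\item[(i)] For $R'<R$ we have $u\in C^{1,\tau}(\overline B_{R'})$. The norm is bounded in terms of the quantities above, $R$, $R'$, $\|u\|_\infty$, and $\|f\|_\infty$.
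\item[(ii)] Let $R=2$, let $\Psi\in C^{1,1}(\overline B_1)$ satisfy $0\le\Psi\le1$, and let $\delta\in(0,1]$. The solution $v$ of $\LL v=f$ in $B_1$ with $v=u+\delta\Psi$ on $\partial B_1$ satisfies $u\le v\le u+\delta$ and is bounded in $C^{1,\tau}(\overline B_1)$, uniformly in $\delta$. In particular, $v\to u$ in $C^1(\overline B_1)$ as $\delta\to0$.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) is \cite[Theorem 1.7]{L2}. Part (ii) follows from (i), weak comparison, and \cite[Theorem 1]{L1}, after decreasing $\tau$. The exponent does not depend on $\|f\|_\infty$, because \eqref{scaling} with $r=1$ reduces matters to $\|f\|_\infty\le1$.
\end{proof}

\begin{lemma}\label{critical}
Let $q<2$, and let $\phi\in C^2$ satisfy $|\nabla\phi|\le L$ and $\M(D^2\phi)\le-c<0$ in an open set. Then $\LL\phi\ge cL^{q-2}-\omega L^{q-1}$ in that set.
\end{lemma}
\begin{proof}
Replace $|\xi|$ by $(\eps^2+|\xi|^2)^{1/2}$ in the scalar factor of \eqref{field}. The new field satisfies \eqref{structure} with the same substitution, so the first inequality in \eqref{pointwise} also applies at the critical points. This gives the conclusion for the new field, with $(\eps^2+L^2)^{1/2}$ in place of $L$. Now let $\eps\to0$.
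\end{proof}

The next lemma is a form of the Lewy--Stampacchia inequality.

\begin{lemma}\label{obstacle}
Let $B$ be a ball, let $m\le M$ be constants, and let $\bar V$ be a Lipschitz function with $\LL\bar V\ge m$ in $B$. Then there exists $V\in\bar V+W^{1,q}_0(B)$ such that $V\le\bar V$ and $m\le\LL V\le M$. Moreover, $V\ge P$ for every Lipschitz function $P\le\bar V$ with $\LL P\le M$ in $B$.
\end{lemma}
\begin{proof}
Let $\mathcal K:=\{W\in\bar V+W_0^{1,q}(B):W\le\bar V\}$, and let $V\in\mathcal K$ solve
\[
\int_B\A(x,\nabla V)\cdot\nabla(W-V)\ge M\int_B(W-V)\quad\text{for all }W\in\mathcal K.
\]
Fix a non-negative $\phi\in C_c^\infty(B)$. The choice $W=V-\phi$ gives $\LL V\le M$. The choice $W=\max\{V,P\}$ and strict monotonicity give $V\ge P$.

Set $\vartheta_\eps:=\min\{1,(\bar V-V)/\eps\}$. Take $W=V+t\phi\vartheta_\eps$ with $t>0$ small, test $\LL\bar V\ge m$ with $\phi(1-\vartheta_\eps)$, and add the results. By monotonicity, the term containing $\nabla\vartheta_\eps$ can be dropped, and we get
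\[
\int_B\A(x,\nabla V)\cdot\nabla\phi\ge m\int_B\phi+\int_B(1-\vartheta_\eps)\big(\A(x,\nabla V)-\A(x,\nabla\bar V)\big)\cdot\nabla\phi .
\]
The last integral tends to zero with $\eps$, since $\nabla V=\nabla\bar V$ a.e.\ on $\{V=\bar V\}$.
\end{proof}

\section{Failure and validity results}

We begin with a planar construction. It inserts a segment of critical points into the function
\[
u_0(x):=-|x|^{q'},\qquad x\in\R^2,
\]
while keeping the source positive and bounded. The point is that the length of the segment is a fixed power of the radius of the modified disc.

\begin{lemma}\label{insertion}
Let $N=2$ and $1<q<2$. There are structural constants $\gamma,\omega_0,\ell_0\in(0,1)$ and $c_0,C_0>0$ such that the following holds if $\omega\le\omega_0$. We have $c_0\le\LL u_0\le C_0$ in $B_2$. Moreover, if
\[
0<\ell\le\ell_0,\qquad s:=\ell^{3/(1-\gamma)},\qquad B_\ell(z)\subseteq B_2\setminus B_1,
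\]
then there exists $U\in C^1(B_\ell(z))$ such that:
\begin{itemize}
\item[(i)] $U=u_0$ near $\partial B_\ell(z)$;
\item[(ii)] $|\nabla U|\le C_0$ and $c_0\le\LL U\le C_0/s$ in $B_\ell(z)$;
\item[(iii)] $U+|x_1-z_1|^{q'}$ is constant in $B_{s/2}(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
All constants in this proof are structural, and $\ell_0,\omega_0$ are taken as small as needed. Since $(q'-1)(2-q)=q'-2$, the quantity $|\nabla u_0|^{q-2}|D^2u_0|$ is constant and $\A(x,\nabla u_0)$ is Lipschitz. As $u_0$ is concave, \eqref{pointwise} gives the bounds on $\LL u_0$. In $B_2\setminus B_1$ we have
\[
2\le|\nabla u_0|\le L_0:=q'2^{q'-1},\qquad \M(D^2u_0)\le-2\lambda .
\]

\underline{Step 1}: a Lipschitz super-solution. \\
Set $\gamma:=\max\{\frac12,1-\frac\lambda\Lambda\}$ and $A:=6L_0+3$. Let $\chi$ be a smooth cut-off with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,+\infty)$. Define
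\begin{align*}
U_1(x)&:=u_0(x)-As^{1-\gamma}|x-z|^\gamma\chi(|x-z|/\ell),\\
U_2(x)&:=u_0(z)-(A+L_0+1)s-|x_1-z_1|^{q'}.
\end{align*}
The choice of $\gamma$ gives
\[
\M\big(D^2(-|x|^\gamma)\big)=\gamma|x|^{\gamma-2}\big(\Lambda(1-\gamma)-\lambda\big)\le0 .
\]
For $|x-z|\ge\ell/2$, the first and second derivatives of $U_1-u_0$ are at most $C\ell$, because $s^{1-\gamma}=\ell^3$. Therefore $\M(D^2U_1)\le-\lambda$ and $|\nabla U_1|\le C$ for $s/2<|x-z|<\ell$. By Lemma \ref{critical}, $\LL U_1\ge c_0$ there, after decreasing $c_0$ if necessary. We also have $\LL U_2\ge c_0$ in $B_\ell(z)$, by the same computation as for $u_0$.

In $B_s(z)$ we have $U_1\ge u_0(z)-(L_0+A)s>U_2$. On $\partial B_{3s}(z)$, since $(3^\gamma-1)A>4L_0+2$,
\[
U_1\le u_0(z)+(3L_0-3^\gamma A)s<u_0(z)-(A+L_0+2)s\le U_2 .
\]
Let $\bar U:=\min\{U_1,U_2\}$ in $B_{3s}(z)$ and $\bar U:=U_1$ elsewhere. Then $\bar U=U_2$ in $B_s(z)$, $|\nabla\bar U|\le C$, and $\LL\bar U\ge c_0$ in $B_\ell(z)$.

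Fix $R\ge3$ with $AR^{\gamma-1}\le1$; we may assume $4Rs<\ell/2$. Then
\begin{equation}\label{outer}
|\nabla\bar U|\ge1,\quad|D^2\bar U|\le C/s,\quad\LL\bar U\le C/s\qquad\text{for }Rs<|x-z|<\ell .
\end{equation}

\underline{Step 2}: bounding the source from above. \\
Set $\bar V(x):=(\bar U(z+sx)-u_0(z))/s$ for $x\in B_{4R}$. Then $|\bar V|+|\nabla\bar V|\le C$, and $\LL\bar V\ge c_0s$ by \eqref{scaling}. Let
\[
\Sigma:=B_{1/2}\cup(B_{3R}\setminus\overline B_{2R}).
\]
We claim that, for $\bar x\in\Sigma$, $t:=|\nabla\bar V(\bar x)|$, and $\bar x+h\in B_{3R}$,
\begin{equation}\label{touch}
\bar V(\bar x+h)\ge\bar V(\bar x)+\nabla\bar V(\bar x)\cdot h-C\big(t^{2-q}|h|^2+|h|^{q'}\big).
\end{equation}
For $|h|\ge\frac12$ this follows from the Lipschitz bound. For $|h|<\frac12$ and $|\bar x|>2R$ it follows from \eqref{outer}. In $B_1$, finally, $\bar V$ equals a constant minus $\nu|x_1|^{q'}$, with $\nu:=s^{q'-1}\le1$. There the Taylor remainder is at most $C\nu(|\bar x_1|^{q'-2}|h|^2+|h|^{q'})$, and $\nu|\bar x_1|^{q'-2}=\nu^{q-1}(t/q')^{2-q}$. This proves \eqref{touch}.

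Given $K\ge1$, choose $b\in\R$ and $\hat x\in\R^2$ so that $P(x):=b-K|x-\hat x|^{q'}$ has the same value and the same gradient as $\bar V$ at $\bar x$. Then $K|\bar x-\hat x|^{q'-2}=K^{q-1}(t/q')^{2-q}$. Since $q'>2$,
\[
P(\bar x+h)\le\bar V(\bar x)+\nabla\bar V(\bar x)\cdot h-c\big(K^{q-1}t^{2-q}|h|^2+K|h|^{q'}\big).
\]
By \eqref{touch}, there is a structural $K$ for which $P\le\bar V$ in $B_{3R}$. The field $\A(x,\nabla P)$ is Lipschitz, and \eqref{pointwise} gives $\LL P\le M$ in $B_{3R}$ for a structural $M\ge c_0$.

Apply Lemma \ref{obstacle} in $B_{3R}$ with $m=c_0s$. The resulting function satisfies $P\le V\le\bar V$ for each of the functions $P$ above. Hence $|V|\le C$, $V$ is continuous by Proposition \ref{regularity}(i), and $V=\bar V$ on $\Sigma$. Extend $V$ by $\bar V$ to $B_{4R}$. By \eqref{outer} we have $|\LL V|\le C$ in $B_{4R}$, so Proposition \ref{regularity}(i) gives $|\nabla V|\le C$ in $B_{3R}$. The function
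\[
U(x):=u_0(z)+sV\Big(\frac{x-z}s\Big)\ \text{ in }B_{3Rs}(z),\qquad U:=\bar U\ \text{ elsewhere},
\]
has the required properties.
\end{proof}

\begin{thm}\label{uniform}
Let $N\ge3$ and $1<q<\frac32$, and let $a=a(x_1,x_2)$. Then there exist a ball $B$ centered at the origin, a function $f\in L^\infty(B)$ with $\essinf_Bf>0$, and two solutions $u,v\in C^1(\overline B)$ of \eqref{P} in $B$ such that
\[
u\le v,\qquad u\not\equiv v,\qquad u=v\ \text{ on }B\cap\{x_1=x_2=0\}.
\]
\end{thm}
\begin{proof}
It suffices to treat $N=3$, since further variables can be added trivially. We denote the points of $\R^3$ by $(x,y)$, with $x\in\R^2$, and the unit ball of $\R^3$ by $\mathbf B$. The symbol $B_r$ now stands for a planar disc.

By \eqref{scaling} with $r=r_0$ small and $\mu=r_0^{q'-1}$, we may assume $\omega\le\omega_0$. We shall construct solutions of $\LL u=\LL v=f$ in $\mathbf B$ whose gradients are bounded by a structural constant. After scaling back, the gradients are at most $1$ if $r_0$ is small, so the functions solve \eqref{P}.

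Let $\ell\le\min\{\ell_0,\frac1{100}\}$, to be chosen below, and let $s$ be as in Lemma \ref{insertion}. Set
\[
\mathcal Z:=\{z\in4\ell\,\mathbb Z^2:1.2\le|z|\le1.8\},\qquad\mathcal R:=\{2^{-j}:j\ge2\}.
\]
For $r\in\mathcal R$, the scaling \eqref{scaling} with $x_0=0$ and $\mu=r^{q'-1}$ leaves $u_0$ and the size of the source unchanged. For each $z\in\mathcal Z$, let $U_{r,z}$ be given by Lemma \ref{insertion} for the rescaled field. Define $u$ on $B_2$ by
\[
u(x):=r^{q'}U_{r,z}(x/r)\ \text{ in }B_{r\ell}(rz)\quad(r\in\mathcal R,\ z\in\mathcal Z),\qquad u:=u_0\ \text{ elsewhere}.
\]
These discs are pairwise disjoint. With a structural $C$ we have
\begin{equation}\label{ubounds}
|\nabla u(x)|\le C|x|^{q'-1},\qquad c_0\le f:=\LL u\le C_0/s\qquad\text{in }B_2 .
\end{equation}
The origin is removable here because $\A(x,\nabla u)$ is bounded.

Regard $u$ and $f$ as functions of $(x,y)$. Let $v$ be the solution in $\mathbf B$ given by Proposition \ref{regularity}(ii) with $\Psi=(|x|-\frac12)_+^2$. Then $w=v-u$ is non-negative, is not identically zero, and vanishes on $\partial\mathbf B\cap\{|x|\le\frac12\}$. We extend $w$ by zero to $B_{1/2}\times\R$. Set
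\[
\CC_r:=\{(x,y)\in\mathbf B:|x|<r\},\qquad E(r):=\int_{\CC_r}\rho|\nabla w|^2,\qquad\theta:=q'-2=\frac{2-q}{q-1}.
\]
The assumption $q<\frac32$ means that $\theta>1$. For $r\in\mathcal R$ put
\[
\sigma_r:=\min\big\{s/4,\ (sr^2)^{1/(\theta-1)}\big\},
\]
and consider the condition
\begin{equation}\label{small}
|\nabla w|\le(\sigma_rr)^{q'-1}\quad\text{in }\CC_{2r}.
\end{equation}

\underline{Claim 1}: there is a structural $C_1$ such that \eqref{small} implies
\[
E(r)\le C_1\ell^2\log^2(1/s)\,E(2r).
\]
For $z\in\mathcal Z$, let $Q_z$ be the square of side $4r\ell$ centered at $rz$, with sides parallel to the axes. These squares do not overlap, lie in $B_{2r}\setminus B_r$, and cover $\{1.3r\le|x|\le1.7r\}$.

Choose a Lipschitz function $\zeta(x)$ with $\zeta=1$ in $B_r$, $\zeta=0$ outside $B_{2r}$, and $|\nabla\zeta|\le C/r$, whose gradient vanishes a.e.\ outside $\bigcup_z(Q_z\setminus B_{r\ell}(rz))$. To obtain it, start from a cut-off whose gradient is supported in $\{1.4r\le|x|\le1.6r\}$. Compose it with the map that collapses each $B_{r\ell}(rz)$ to its center, is radially affine on $B_{2r\ell}(rz)\setminus B_{r\ell}(rz)$, and is the identity elsewhere.

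Where $\nabla\zeta\ne0$ we have $\nabla u=\nabla u_0$, so $\rho\le Cr^{-\theta}$ there. Testing $\Div J=0$ with $w\zeta^2$ and using \eqref{mono}, we get
\begin{equation}\label{caccio}
E(r)\le C\int\rho\,w^2|\nabla\zeta|^2\le Cr^{-\theta-2}\sum_{z\in\mathcal Z}\int_{Q_z\times\R}w^2 .
\end{equation}

Fix $z$ and write $Q:=Q_z$. Let $Q'\subseteq B_{rs/2}(rz)$ be the concentric square of side $rs/2$, and let
\[
S:=\{x\in Q':|x_1-rz_1|<\sigma_rr\},\qquad\text{so that}\quad|S|=\sigma_rsr^2 .
\]
For fixed $y$, denote by $w_G$ the mean of $w(\cdot,y)$ over a set $G$. The planar Poincar\'e inequality, applied along a dyadic chain of concentric squares, gives
\[
|w_Q-w_{Q'}|\le C\log(1/s)\|\nabla_xw\|_{L^2(Q)} .
\]
Integration in the direction $x_1$ gives $|w_{Q'}-w_S|\le\|\nabla_xw\|_{L^2(Q')}$. Consequently,
\[
\int_Qw^2\le C(r\ell)^2\Big(\log^2(1/s)\int_Q|\nabla_xw|^2+\frac1{|S|}\int_Sw^2\Big).
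\]
Now integrate in $y$. Since $w=0$ for $|y|\ge1$, we have $\int_{S\times\R}w^2\le4\int_{S\times\R}|\partial_yw|^2$.

By \eqref{ubounds} and \eqref{small}, $\rho\ge cr^{-\theta}$ in $(Q\times\R)\cap\mathbf B$. By Lemma \ref{insertion}(iii), $|\nabla u|\le q'(\sigma_rr)^{q'-1}$ in $S$, so \eqref{small} also gives $\rho\ge c(\sigma_rr)^{-\theta}$ in $(S\times\R)\cap\mathbf B$. Therefore
\[
r^{-\theta-2}\int_{Q\times\R}w^2\le C\ell^2\Big(\log^2(1/s)+\frac{\sigma_r^{\theta-1}}{sr^2}\Big)\int_{(Q\times\R)\cap\mathbf B}\rho|\nabla w|^2 .
\]
The fraction is at most $1$, by the definition of $\sigma_r$. Summing over $z$ and using \eqref{caccio} proves the claim.

\underline{Claim 2}: there are a structural $\Gamma>0$ and a number $\eps_0>0$, independent of $r$ and $\delta$, such that $E(2r)<\eps_0r^\Gamma$ implies \eqref{small}. \\
In this step the constants $c_i>0$ may depend on $\ell$, but not on $r$ or $\delta$. We have
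\[
(\sigma_rr)^{q'-1}\ge c_1r^n,\qquad n:=(q'-1)\frac{\theta+1}{\theta-1}>1.
\]
Suppose that \eqref{small} fails at a point $X\in\CC_{2r}$. By Proposition \ref{regularity}, $u$ and $v$ are bounded in $C^{1,\tau}(\overline{\mathbf B})$ uniformly in $\delta$, with a structural $\tau$. Hence $\rho\ge c_2$, and $|\nabla w|\ge c_1r^n/2$ at all points of $\CC_{2r}$ within distance $c_3r^{n/\tau}\le r$ of $X$.

The convex set $\CC_{2r}$ contains a ball of radius $r$ whose center is within distance $4r$ of $X$. So the points just described fill a volume of at least $c_4r^{3n/\tau}$. It follows that $E(2r)\ge\eps_0r^\Gamma$ with $\Gamma:=2n+3n/\tau$, and the claim is proved.

Since $s$ is a fixed power of $\ell$, we can choose $\ell$ so that $C_1\ell^2\log^2(1/s)\le2^{-\Gamma}$. As $q<2$, we have $\rho|\nabla w|^2\le|\nabla w|^q$. By Proposition \ref{regularity}(ii), we can then choose $\delta$ so that $|\nabla w|\le1$ in $\mathbf B$ and $E(\frac12)<\eps_04^{-\Gamma}$.

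Claims 1 and 2 show by induction that $E(2r)<\eps_0r^\Gamma$ for every $r\in\mathcal R$. Thus \eqref{small} holds for every $r\in\mathcal R$, and so $\nabla w=0$ on the axis $\{x=0\}$. Since $w$ vanishes at the poles of $\mathbf B$, it vanishes on the whole axis.
\end{proof}

If the source may vanish on a hyperplane, then both the restriction on $q$ and the restriction on $N$ disappear.

\begin{thm}\label{smooth}
Let $N\ge2$ and $q\ne2$, and let $a=a(x_1,x_2)$. Then there exist $f\in L^\infty(B_1)$ and two solutions $u\in C^\infty(\overline B_1)$, $v\in C^1(\overline B_1)$ of \eqref{P} in $B_1$ such that
\[
u\le v,\qquad u\not\equiv v,\qquad u=v\ \text{ in }B_1\cap\{x_1\le0\}.
\]
The source is locally bounded below by positive constants in $B_1\setminus\{x_1=0\}$. If $a\in C^\infty$, then $f\in C^\infty(\overline B_1)$.
\end{thm}
\begin{proof}
It suffices to treat $N=2$. For $j\ge3$ set $t_j:=1/j$ and $h_j:=1/(8j^2)$, so that $t_j-t_{j+1}\ge6h_j$. Let $\psi(t):=1/(1-t^2)$ for $|t|<1$. With large constants $K$ and $A$, define on $B_2$
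\[
U_j:=e^{\Phi_j},\qquad\Phi_j(x):=\frac{K(x_2-3)}{h_j}-\psi\Big(\frac{x_1-t_j}{h_j}\Big)\qquad\text{for }|x_1-t_j|<h_j,
\]
and $U_j:=0$ elsewhere. The supports of the $U_j$ are pairwise disjoint. Let $\Theta$ be the even function such that $\Theta(0)=0$ and $\Theta'(t)=\exp(-Ae^{1/t})$ for $t>0$. Set
\[
U:=\sum_{j\ge3}U_j,\qquad u(x):=-U(x)-\Theta(x_1).
\]
If $K$ and $A$ are large, then $|\nabla u|\le\frac12$ in $B_2$.

\underline{Claim 1}: $u$ and the fields $|\nabla u|^{r-2}\nabla u$, $r\in\{p,q\}$, are smooth in $B_2$. \\
We have $|\nabla u|\ge\partial_2U\ge U$, and $|\nabla u|=|\Theta'|$ where $U=0$. Thus $\nabla u\ne0$ for $x_1\ne0$, while $\nabla u\to0$ as $x_1\to0$.

Let $n\ge1$ and $\eps\in(0,1)$. Since $|D^nU_j|\le C_n(\psi/h_j)^{2n}U_j$ and $U_j\le e^{-\psi-K/h_j}$, we have $|D^nU|\le C_{n,\eps}U^{1-\eps}$. Similarly, $|\Theta^{(n)}|\le C_{n,\eps}|\Theta'|^{1-\eps}$. Moreover, $|\Theta'|\le|\nabla u|+|\nabla U|\le C_\eps|\nabla u|^{1-\eps}$. As $\eps$ is arbitrary, these bounds give
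\[
|D^nu|\le C_{n,\eps}|\nabla u|^{1-\eps}\qquad\text{for }x_1\neq0.
\]
By the chain rule, the derivatives of order $n$ of $|\nabla u|^{r-2}\nabla u$ are bounded by $C|\nabla u|^{r-1-n\eps}$. So all the derivatives in question tend to zero as $x_1\to0$, which proves the claim.

In particular, $f:=\LL u$ is bounded, and it is smooth if $a$ is smooth.

\underline{Claim 2}: $f\ge|\nabla u|^{q-1}$ if $K$ and $A$ are large. \\
Near $t=\pm1$ we have $|\psi''|=o(\psi'^2)$. Hence $\Lambda|\psi''|\le\frac\lambda2(K^2+\psi'^2)$ on $(-1,1)$ for large $K$. Since $D^2U_j=U_j(\nabla\Phi_j\otimes\nabla\Phi_j+D^2\Phi_j)$, it follows that
\[
\M(-D^2U_j)\le-\tfrac\lambda2U_j|\nabla\Phi_j|^2\le-\tfrac\lambda2K|\nabla U_j| .
\]
Also, $\Theta''\ge\frac A4|\Theta'|$ in $B_2$. Thus $\M(D^2u)\le-(\omega+1)|\nabla u|$ for large $K$ and $A$, and \eqref{pointwise} proves the claim.

We now fix $K$. In the rest of the proof, $C$ does not depend on $A$, $\delta$, or $j$. Consider the strips
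\[
W_j:=B_1\cap\{|x_1-t_j|<h_j/2\},\qquad G_j:=B_1\cap\{t_j-3h_j<x_1<t_j-2h_j\}.
\]
Both have width $h_j$, and from right to left they come in the order $W_3,G_3,W_4,G_4,\dots$ We have
\begin{equation}\label{strips}
|\nabla u|\ge\partial_2U\ge e^{-Cj^2}\ \text{ in }W_j,\qquad|\nabla u|\le\eta_j:=\exp(-Ae^j)\ \text{ in }G_j .
\end{equation}

Let $v$ be given by Proposition \ref{regularity}(ii) with $\Psi=(x_1-\frac12)_+^2$. Then $0\le w\le\delta$, $w\not\equiv0$, and $w=0$ on $\partial B_1\cap\{x_1\le\frac12\}$. Set
\[
\delta_j:=\sup\{w(x):x\in B_1,\ x_1\le t_j+h_j\},\quad D_j:=\max\{\delta_j,\eta_j\},\quad\mu:=\max\Big\{\frac q2,\frac2q\Big\}>1 .
\]

\underline{Claim 3}: $\delta_{j+2}\le e^{Cj^2}(D_j^\mu+\eta_j)$. \\
By weak comparison, it suffices to prove this bound for $w$ on one vertical chord contained in $G_j$ or in $W_{j+1}$.

Let $q<2$. Test $\Div J=0$ with $w\zeta^2$, where $\zeta(x_1)$ equals $1$ to the left of $W_j$, equals $0$ to its right, and is affine in between. By \eqref{strips}, $\rho\le e^{Cj^2}$ in $W_j$, so
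\[
\int_{G_j}\rho|\nabla w|^2\le C\int_{W_j}\rho\,w^2|\zeta'|^2\le e^{Cj^2}\delta_j^2 .
\]
In $G_j$ we have $(|\nabla w|-\eta_j)_+^q\le3\rho|\nabla w|^2$. Hence there is a vertical chord in $G_j$ along which the integral of $(|\nabla w|-\eta_j)_+^q$ is at most $e^{Cj^2}\delta_j^2$. Since $w$ vanishes at the endpoints, $w\le2\eta_j+e^{Cj^2}\delta_j^{2/q}$ on that chord.

Let $q>2$. Test with $w\zeta^q$, where $\zeta$ now passes from $1$ to $0$ across $G_j$. In $G_j$ we have $|J|\le C(\eta_j+|\nabla w|)^{q-1}$, and everywhere $\rho|\nabla w|^2\ge|\nabla w|^q$. Young's inequality gives
\[
\int_{W_{j+1}}\rho|\nabla w|^2\le C(D_j/h_j)^q .
\]
By \eqref{strips}, $\rho\ge e^{-Cj^2}$ in $W_{j+1}$. Hence there is a vertical chord in $W_{j+1}$ along which the integral of $|\nabla w|^2$ is at most $e^{Cj^2}D_j^q$. On that chord $w\le e^{Cj^2}D_j^{q/2}$. The claim is proved.

Let $\nu:=\min\{\mu^{1/3},e^{1/2}\}>1$ and $d_j:=\exp(-A\nu^j)$. For $j\ge3$, both $\eta_j$ and $d_j^\mu$ are at most $d_{j+3}$. Choose $A$ so large that $2e^{Cj^2}d_{j+3}\le d_{j+2}$ for all $j\ge3$. Then choose $\delta\le d_3$ so small that $|\nabla v|\le1$; thus $u$ and $v$ solve \eqref{P}. By Claim 3 and induction, $\delta_j\le d_j$ for every odd $j\ge3$. Therefore $w=0$ in $B_1\cap\{x_1\le0\}$.
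\end{proof}

We turn to the positive result, which rests on the following weighted inequality.

\begin{lemma}\label{sobolev}
Let $q\ge2$, let $B$ be a ball, and let $u\in C^{1,\tau}(\overline B)$ satisfy $\LL u\ge c>0$ in $B$. Then there exist $\eps,m_0,C>0$ such that
\[
\int_B\phi\le Cm^\eps\int_B|\nabla u|^{\frac{q-2}2}|\nabla\phi|
\]
for every non-negative Lipschitz function $\phi$, compactly supported in $B$, with $|\{\phi>0\}|\le m\le m_0$.
\end{lemma}
\begin{proof}
Write $Y:=\int_B\phi$ and $X:=\int_B|\nabla u|^{(q-2)/2}|\nabla\phi|$, and let $t\in(0,1)$. Since $\nabla u$ is H\"older continuous, there are functions $\chi_1,\chi_2:B\to[0,1]$, with Lipschitz constants at most $Ct^{-1/\tau}$, such that
\[
\chi_i=0\ \text{ on }\{|\nabla u|\le it\},\qquad\chi_i=1\ \text{ on }\{|\nabla u|\ge2it\}\qquad(i=1,2).
\]
The Sobolev inequality in $W^{1,1}_0(B)$ gives
\[
\int_B\phi\chi_1\le Cm^{1/N}\int_B|\nabla(\phi\chi_1)|\le Cm^{1/N}\big(t^{1-q/2}X+t^{-1/\tau}Y\big).
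\]
Next, test $\LL u\ge c$ with $\phi(1-\chi_2)$. We have $|\nabla u|<4t$ where $\chi_2<1$, and $\chi_1=1$ a.e.\ where $\nabla\chi_2\ne0$. Thus
\[
c\int_B\phi(1-\chi_2)\le Ct^{q/2}X+Ct^{-1/\tau}\int_B\phi\chi_1 .
\]
Since $\chi_1+(1-\chi_2)\ge1$, we obtain
\[
Y\le CtX+Cm^{1/N}t^{-q-2/\tau}(X+Y).
\]
Take $t=m^\eps$, where $1/\eps:=N(1+q+2/\tau)$. Then $Y\le Cm^\eps(X+Y)$, and the last term is absorbed if $m_0$ is small.
\end{proof}

\begin{thm}\label{valid}
Let $q\ge2$, $\kappa\ge0$, and $h\in L^\infty_{\rm loc}(\Omega)$. Let $u,v\in C^1(\Omega)$ satisfy $u\le v$ and
\[
-\Delta_p^au-\Delta_qu+\kappa u\le h\le-\Delta_p^av-\Delta_qv+\kappa v\quad\text{in }\Omega .
\]
Suppose that $\essinf_K(h-\kappa u)>0$ for every ball $K\Subset\Omega$. Then either $u<v$ in $\Omega$ or $u\equiv v$ in $\Omega$.
\end{thm}
\begin{proof}
We show that the contact set is open. Let $u(x_0)=v(x_0)$. If $B\Subset\Omega$ is a small ball centered at $x_0$, then $h-\kappa v\ge c>0$ in $B$. In \eqref{field}, take $T$ larger than $|\nabla u|+|\nabla v|$ on $\overline B$.

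Let $\tilde u$ and $\tilde v$ solve $\LL z+\kappa z=h$ in $B$, with boundary values $u$ and $v$ respectively. By weak comparison, $u\le\tilde u\le\tilde v\le v$. Hence $\tilde u,\tilde v\in C^{1,\tau}_{\rm loc}(B)$, $\LL\tilde u\ge c$, and $\tilde u(x_0)=\tilde v(x_0)$. It suffices to prove that $\tilde u\equiv\tilde v$. Indeed, this gives $u=v$ on $\partial B$, and the radius of $B$ is an arbitrary small number. From now on we drop the tildes.

Suppose that $w\not\equiv0$. Then the open set $\{w>0\}$ has a boundary point in $B$, which we take as the origin. Fix $R\le1$ with $B_R\Subset B$, and set
\[
m(k,r):=|\{0<w<k\}\cap B_r|\qquad\text{for }k>0,\ r\le R.
\]
Note that $m(k,R)\to0$ as $k\to0$. The constants below do not depend on $k$.

Let $r'<r\le R$, and let $\zeta$ be a cut-off supported in $B_r$, with $\zeta=1$ in $B_{r'}$ and $|\nabla\zeta|\le2/(r-r')$. Test $-\Div J+\kappa w=0$ with $(k-w)_+\zeta^2$. On $\{w=0\}$ we have $\nabla w=0$, and therefore $J=0$. Moreover, $\rho$ is bounded in $B_R$ because $q\ge2$. Thus \eqref{mono} gives
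\begin{equation}\label{dg}
\int_{\{w<k\}}\rho|\nabla w|^2\zeta^2\le\frac{Ck^2}{(r-r')^2}\,m(k,r).
\end{equation}

For $0<\sigma<k$, the function $\phi_\sigma:=\min\{1,w/\sigma\}(k-w)_+\zeta$ vanishes outside $\{0<w<k\}\cap B_r$. By H\"older's inequality and \eqref{dg}, used at the levels $k$ and $\sigma$,
\[
\int\rho^{1/2}|\nabla\phi_\sigma|\le\frac{Ck}{r-r'}\big(m(k,r)+m(\sigma,r)\big).
\]
Let $k$ be so small that $m(k,R)\le m_0$. Apply Lemma \ref{sobolev} in $B_R$ and let $\sigma\to0$. For $0<k'<k$ this yields
\[
(k-k')\,m(k',r')\le\frac{Ck}{r-r'}\,m(k,r)^{1+\eps}.
\]
Set $k_n:=k(1+2^{-n})/2$ and $r_n:=R(1+2^{-n})/2$ for $n\ge0$. The numbers $y_n:=m(k_n,r_n)$ satisfy $y_{n+1}\le C4^ny_n^{1+\eps}$. Hence $y_n\to0$ if $y_0=m(k,R)$ is small enough, which is the case for small $k$. It follows that $m(k/2,R/2)=0$. This is impossible, because $\{0<w<k/2\}\cap B_{R/2}$ is open and non-empty.
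\end{proof}

\begin{rmk}\label{gev}
Let $q\ge2$ and $a>0$ in $\Omega$, and let $\alpha,\beta\ge0$ be not both zero. Consider the equation studied in \cite{GG},
\[
-\Delta_p^au-\Delta_qu=\alpha a(x)u^{p-1}+\beta u^{q-1}.
\]
If $0<u\le v$ are a $C^1$ sub-solution and a $C^1$ super-solution, then either $u<v$ in $\Omega$ or $u\equiv v$. This is Theorem \ref{valid} with $\kappa=0$ and $h=\alpha au^{p-1}+\beta u^{q-1}$. For $q>2$, Theorem \ref{smooth} shows that the positivity assumption in Theorem \ref{valid} cannot be weakened to positivity off a hyperplane, even for smooth data.
\end{rmk}

\begin{rmk}\label{open}
For bounded sources with a positive lower bound, we do not decide the range $\frac32\le q<2$ when $N\ge3$, nor the range $1<q<2$ when $N=2$. Our examples also leave open the case $f\equiv0$, $N\ge3$. They do show that no proof for that case can extend to all non-negative smooth sources.
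\end{rmk}

\end{document}
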